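# Uniform estimates for Monge–Ampère equations on Hermitian manifolds by summing truncated barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Zhang and Zhou proved uniform estimates and existence theorems for complex Monge–Ampère equations with Orlicz densities on compact Hermitian manifolds. Their reference form is Hermitian, semipositive and uniformly non-collapsing, or big. We give one short proof of all three of their main theorems, in a slightly stronger form. The main step constructs a subsolution as a series of truncated potentials. We use no capacities, no Moser or De Giorgi iteration, and no previously known uniform estimate.

## 1. The theorem

Let $X$ be a compact connected complex manifold of dimension $n$, with a Hermitian form $\omega$ and a smooth positive volume form $dV$. Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed, and write $\theta_u=\theta+dd^cu$. We consider three cases.

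* **(A)** $\theta$ is Hermitian.
* **(B)** $\theta\ge0$ and $v_-(\theta):=\inf\{\int_X\theta_u^n: u\in \mathrm{PSH}(X,\theta)\cap L^\infty\}>0$.
* **(C)** $\theta$ is big: there is a function $\rho$ with analytic singularities such that $\theta_\rho\ge\varepsilon_0\omega$ for some $\varepsilon_0>0$. We normalize $\sup\rho=0$.

Put $\Omega=X$ and $\kappa=1$ in cases (A) and (B). Put $\Omega=\{\rho>-\infty\}$ and $\kappa=2$ in case (C). Let
$$V_\theta=\sup\{u\in \mathrm{PSH}(X,\theta):u\le0\},\qquad \mathcal P=\{u\in \mathrm{PSH}(X,\theta):u=V_\theta+O(1)\}.$$
In cases (A) and (B), $V_\theta=0$. Functions in $\mathcal P$ are locally bounded on $\Omega$. As in [DZZ], their Monge–Ampère measures are taken on $\Omega$ in the sense of Bedford–Taylor.

Let $w$ be a Young function, with Luxemburg norm $\|f\|_w=\inf\{r>0:\int_X w(|f|/r)\,dV\le1\}$. We assume that, for some increasing function $h>1$,
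$$w(s)\asymp s\,h(\log(e+s))\ \text{ as }s\to\infty,\qquad \int^{\infty}t^{\kappa-1}h(t)^{-1/n}\,dt<\infty. \tag{K$_\kappa$}$$

**Theorem.** *Let $\theta$ be as in* (A), (B) *or* (C), *and let $w$ satisfy* (K$_\kappa$). *Let $f\ge0$ satisfy $\int_Xf\,dV=1$ and $\|f\|_w\le K$, and let $\lambda\ge0$.*

1. *There exist $c>0$ and $\varphi\in\mathcal P$ such that*
$$\theta_\varphi^n=c\,e^{\lambda\varphi}f\,dV,\qquad \sup_X\varphi=0. \tag{MA}$$
2. *Every such solution satisfies $V_\theta-C\le\varphi\le V_\theta$, where $C$ depends only on $X,\omega,dV,\theta,w,K$.*
3. *In cases* (A) *and* (C), *every such solution is continuous on $\Omega$.*

Condition (K$_1$) is Condition (K) of [DZZ] without its $\Delta_2$ requirement. Condition (K$_2$) is strictly weaker than Conditions (K) and (I) of [DZZ] together, as we check in §7. So the three cases contain Theorems A, B and C of [DZZ].

### Previous results

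On Kähler manifolds the estimate under Condition (K) is due to Kołodziej [K98]; see [BEGZ] for big classes. Case (A) was treated by Tosatti–Weinkove [TW] for smooth data, by Dinew–Kołodziej [DK] and Kołodziej–Nguyen [KN15] for $L^p$ densities, and by capacity methods in [KN21] for more general measures.

For $L^p$ densities, case (B) is due to Guedj–Lu [GL23], whose a priori estimate also covers some Orlicz classes. Case (C) for $L^p$ densities is due to Boucksom–Guedj–Lu [BGL], with regularity on $\Omega$ studied by Dang [D].

The shortest route to Condition (K) that I know is that of Guedj–Lu [GL25], written for smooth solutions on Kähler manifolds. It proves an $L^p$ estimate by Moser iteration, then reduces to it using two auxiliary equations and a convex weight.

Theorems B and C are due to [DZZ]. That paper combines a similar reduction with two De Giorgi iterations in the style of Guo–Phong [GP]. It also uses Cegrell classes, contact sets of envelopes, unbounded solutions for $L^1$ densities, auxiliary Orlicz weights, resolution of singularities, and the theorems of [TW] and [D]. Existence is proved separately in each case.

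### What is new

Our proof needs none of those ingredients, and it has no $L^p$ stage. The idea is as follows.

A normalized potential truncated at depth about $T$ is trivially bounded. It is still a subsolution outside a set of volume $e^{-T}$ (Lemma 4). That set carries little mass, so we treat it in the same way at depth $2T$ with a small coefficient, and continue. Condition (K$_\kappa$) makes the resulting series converge (Proposition 5). The estimate, existence and continuity all follow from this one construction. The three cases need separate arguments only in Lemma 4.

The statement also improves. The $\Delta_2$-condition and the assumption $f>0$ are removed, and $C$ is independent of $\lambda$ in the big case too. Condition (I) is weakened, and it can be dropped if $v_-(\omega)>0$.

The supporting ideas are known. Perron's method for this equation goes back to [BT76], and the bound on $c$ follows [KN15]. Patching local subsolutions follows [K05, GL23], and adding $\rho$ to a subsolution follows [BGL]. Applying the domination principle on a small sublevel set follows [GL25, F, DZZ].

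## 2. Standard tools

We use the elementary properties of quasi-psh functions freely, including gluing and Choquet's lemma [GZ]. We also use the following five facts.

**(T1) Bedford–Taylor calculus** ([BT82]; see [GL22, §1] for non-closed forms). Let $u,v$ be locally bounded and $\theta$-psh.

* (a) If $u'$ is locally bounded and $\theta'$-psh, then $(\theta_u+\theta'_{u'})^n\ge\theta_u^n$.
* (b) $\theta^n_{\max(u,v)}\ge \mathbf 1_{\{u\ge v\}}\theta_u^n+\mathbf 1_{\{u<v\}}\theta_v^n$.
* (c) The measure $\theta_u^n$ is weakly continuous along locally uniformly bounded sequences of potentials that converge monotonically a.e. or uniformly. The forms may vary too, if they converge uniformly.
* (d) If $\gamma$ is a Hermitian form and $\theta_u^n\ge g\gamma^n$ with $g\ge0$, then $\theta_u\wedge\gamma^{n-1}\ge g^{1/n}\gamma^n$.
* (e) Fix $\lambda\ge0$ and $0\le g\in L^1$. If a nonempty family in $\mathcal P$ is uniformly bounded above and its members satisfy $\theta_u^n\ge e^{\lambda u}g\,dV$, then so does its regularized supremum.

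Item (d) is the mixed Monge–Ampère inequality; see [N, Lemma 1.9]. It is local, and freezing coefficients on small balls reduces it to the classical case where $\theta=0$ and $\gamma$ is constant. Item (e) follows from (b), (c) and Choquet's lemma.

**(T2) Compactness and Skoda's theorem** [GZ, Chapter 8]. The $\theta$-psh functions with $\sup u=0$ form a compact subset of $L^1$. On this set $\int e^{-\alpha u}dV$ is uniformly bounded for some $\alpha>0$. Write $|E|=\int_EdV/\int_XdV$. By Chebyshev's inequality there is $R>1$ such that all these $u$ satisfy
$$|\{u<1-RT\}|\le e^{-T}\qquad(T\ge1). \tag{1}$$

**(T3) Domination principle** ([GL22, Proposition 2.8], [BGL, Lemma 4.2]). If $u,v\in\mathcal P$ and $2\theta_u^n\le\theta_v^n$ on $\{u<v\}$, then $u\ge v$. We also use that $0\le\theta\le\theta'$ implies $v_-(\theta)\le v_-(\theta')$ [GL22, §3].

**(T4) The smooth Dirichlet problem on a ball** [GuL, Theorem 1.1]. Let $B=\{|z|<1\}$ be relatively compact in a chart. Let $\lambda>0$, and let $f>0$ and $\phi$ be smooth on $\overline B$. Then there is $v\in C^\infty(\overline B)$ with
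$$\theta_v>0,\qquad \theta_v^n=e^{\lambda v}f\,dV,\qquad v|_{\partial B}=\phi.$$
The subsolution required in [GuL] is $\phi+b(|z|^2-1)$ with $b$ large. For $n=1$ this is a classical semilinear problem.

**(T5) Demailly's regularization** [DP, Theorem 3.2]. Suppose $u$ is locally bounded on $\Omega$ and $\theta_u\ge\varepsilon\omega$ on $X$ for some $\varepsilon>0$. Then $u$ is a decreasing limit of $\theta$-psh functions that are continuous on $\Omega$. We use this only for part 3 of the Theorem.

From now on, all constants may depend on $X,\omega,dV,\theta$.

## 3. Densities and the normalizing constant

A *gauge* is a nonincreasing function $m:[0,\infty)\to(0,\infty)$ such that
$$\int_0^\infty t^{\kappa-1}m(t)^{1/n}\,dt<\infty .$$
Gauges tend to $0$ at infinity, and sums and positive multiples of gauges are gauges. For $f\ge0$ we write $f\prec m$ if
$$\int_Ef\,dV\le m(t)\quad\text{whenever } |E|\le e^{-t}.$$
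For example, a bounded $f$ satisfies $f\prec Ce^{-t}$. The Orlicz hypothesis is used only in the next lemma.

**Lemma 1.** *If $w$ satisfies* (K$_\kappa$), *there is a gauge $m$ such that $f\prec m$ whenever $f\ge0$ and $\|f\|_w\le K$.*

*Proof.* Put $F=f/K$, so that $\int w(F)\,dV\le1$. Since $w(s)/s$ is nondecreasing,
$$F\le s+\frac{s}{w(s)}\,w(F)\qquad\text{whenever } w(s)>0.$$
Take $s=s_0e^{t/2}$, with $s_0\ge e^2$ fixed and large, and integrate over $E$. This gives $f\prec m$ with $m(t)=C\big(e^{-t/2}+1/h(2+t/2)\big)$. By (K$_\kappa$), $m$ is a gauge. ∎

**Lemma 2.** *For each gauge $m$ there is $L>0$ with the following property. Let $f\prec m$ with $\int f\,dV\ge\frac12$, and let $\lambda\ge0$ and $c>0$. If some $\varphi\in\mathcal P$ with $\sup\varphi=0$ satisfies $\theta_\varphi^n\ge ce^{\lambda\varphi}f\,dV$, then $c\le Le^{\lambda L}$.*

*Proof.* Fix a Hermitian form $\gamma$ with $\gamma^n=dV$. By (T1d), Stokes' theorem and (T2),
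$$\int_X(ce^{\lambda\varphi}f)^{1/n}dV\le\int_X\theta\wedge\gamma^{n-1}+\int_X\varphi\,dd^c(\gamma^{n-1})\le C.$$
The norms $\|\varphi\|_{L^1}$ and $\|f\|_{L^1}\le m(0)$ are uniformly bounded, and $m(t)\to0$. So Chebyshev's inequality gives a uniform $N$ such that $f\,dV$ has mass at least $\frac14$ on $\{\varphi\ge-N,\ f\le N\}$. The left side above is therefore at least $\frac14(ce^{-\lambda N})^{1/n}N^{1/n-1}$. ∎

## 4. Perron's method for smooth densities

The next lemma is purely qualitative.

**Lemma 3.** *Suppose some $u_0\in\mathcal P$ satisfies $\theta_{u_0}^n\ge\delta_0\,dV$ with $\delta_0>0$. In case* (A) *one can take $u_0=0$. Then* (MA) *has a solution whenever $\lambda>0$ and $f$ is smooth and positive.*

*Proof.* We may assume $\int f\,dV=1$. The family
$$\mathcal S=\{u\in\mathcal P:\theta_u^n\ge e^{\lambda u}f\,dV\}$$
contains $u_0$ minus a large constant. It is uniformly bounded above, by Lemma 2 with $c=e^{\lambda\sup u}$. By (T1e) it has a largest element $u$.

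Fix a coordinate ball $B\Subset\Omega$ and smooth functions $\phi_j$ decreasing to $u$ on $\overline B$. Let $v_j$ be the solution from (T4) with boundary values $\phi_j$.

We claim that every bounded subsolution $\psi$ on $B$ with $\limsup\psi\le\phi_j$ at $\partial B$ satisfies $\psi\le v_j$. Put $\gamma=\theta_{v_j}$ and $\chi=\max(\psi,v_j)$. By (T1b), $\theta_\chi^n\ge\gamma^n$. By (T1d), it follows that $dd^c(\chi-v_j)\wedge\gamma^{n-1}\ge0$. Since $\chi-v_j$ tends to $0$ at $\partial B$, the linear maximum principle proves the claim.

Thus $u\le v_{j+1}\le v_j$ on $B$. By (T1c), the limit $v$ satisfies $\theta_v^n=e^{\lambda v}f\,dV$ on $B$. Also $\limsup v\le u$ at $\partial B$, so replacing $u$ by $v$ on $B$ gives a function in $\mathcal P$. This function lies in $\mathcal S$, because $\partial B$ has volume zero. By maximality, $u=v$ on $B$.

Since $B$ was arbitrary, $\varphi=u-\sup u$ and $c=e^{\lambda\sup u}$ solve (MA). ∎

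## 5. Barriers

A *barrier* is a $\theta$-psh function $u$ with $V_\theta-1\le u\le V_\theta$.

**Lemma 4 (one scale).** *There is $\delta>0$ with the following property. For every $T\ge1$ and every $g\ge0$ with $\int g\,dV\le1$, there are a barrier $u$ and a Borel set $Z$ such that*
$$|Z|\le e^{-T},\qquad \theta_u^n\ge\delta\,T^{-\kappa n}g\,dV\quad\text{outside }Z.$$

*Proof.* **Case (B).** Put $S=RT$, $\nu=v_-(\theta)$ and $\omega_j=\theta+\omega/j$. After increasing $g$, we may assume $\int g\,dV=1$. Choose smooth positive probability densities $g_j$ converging a.e. to $g$. Lemma 3, applied to the Hermitian form $\omega_j$, gives bounded solutions of
$$(\omega_j+dd^cv_j)^n=c_je^{v_j/S}g_j\,dV,\qquad\sup v_j=0 .$$
Integrating shows that $c_j\ge v_-(\omega_j)\ge\nu$.

Put $\psi_j=(\sup_{k\ge j}v_k)^*$ and $G_j=\inf_{k\ge j}g_k$. By (T1a) and (T1e),
$$(\omega_j+dd^c\psi_j)^n\ge\nu e^{\psi_j/S}G_j\,dV.$$
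The $\psi_j$ decrease to a $\theta$-psh function $v$ with $\sup v=0$. By (1), the set $Z=\{v<-S\}$ has $|Z|\le e^{-T}$. Outside $Z$ we have $\psi_j\ge-S$, so (T1b) gives
$$(\omega_j+dd^c\max(\psi_j,-S))^n\ge \nu e^{-1}\mathbf 1_{X\setminus Z}\,G_j\,dV.$$
Letting $j\to\infty$ and using (T1c), we obtain
$$\theta^n_{\max(v,-S)}\ge\nu e^{-1}\mathbf 1_{X\setminus Z}\,g\,dV. \tag{2}$$
Since $\theta\ge0$, the function $u=S^{-1}\max(v,-S)$ is a barrier. By (T1a) it satisfies the required inequality with $\delta=\nu/(eR^n)$.

**Case (A).** We transplant barriers from a flat torus. Let $Y=\mathbb C^n/(5\mathbb Z[i])^n$ and $\beta=dd^c|z|^2$. Since $\beta$ is closed, $v_-(\beta)=\int_Y\beta^n>0$. So case (B) applies to $(Y,\beta)$, with some constant $\delta_Y$.

Cover $X$ by unit coordinate balls $B_1,\dots,B_N$ whose doubles $B_i'$ are relatively compact in their charts. We regard each $B_i'$ also as a subset of $Y$. Choose smooth functions $\chi_i:X\to[-1,0]$ that equal $-1$ on $B_i$ and have compact support in $B_i'$. Fix $b\ge1$ so large that $b\theta\ge\beta$ on $B_i'$ and $b\theta+dd^c\chi_i\ge0$ on $X$, for all $i$.

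Apply case (B) on $Y$ to the measure $\mathbf 1_{B_i}g\,dV$, with $bT$ in place of $T$. We get $\beta$-psh functions $u_i$ with $-1\le u_i\le0$, and sets $Z_i\subset B_i$, such that
$$|Z_i|\le Ce^{-bT},\qquad(\beta+dd^cu_i)^n\ge\delta_Y(bT)^{-n}g\,dV\quad\text{on }B_i\setminus Z_i.$$
Here $C$ depends only on the charts and on $dV$. If $b$ was chosen large enough, then $Z=\bigcup Z_i$ has $|Z|\le e^{-T}$.

The function $\max(u_i,\chi_i)$ on $B_i'$ equals $u_i$ on $B_i$ and vanishes off the support of $\chi_i$. It therefore extends by zero to a $b\theta$-psh function on $X$. Hence
$$u=\frac1{bN}\sum_i\max(u_i,\chi_i)$$
is a barrier. By (T1a), $\theta_u^n\ge(bN)^{-n}(\beta+dd^cu_i)^n$ on $B_i$, which gives the required inequality.

**Case (C).** Let $u'$ and $Z'$ be given by case (A) for the form $\varepsilon_0\omega$. Then $\rho+u'$ is $\theta$-psh and nonpositive, so $\rho+u'\le V_\theta$. With $S=RT$, the function
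$$u=\Big(1-\frac1S\Big)V_\theta+\frac1S\max(\rho+u',\,V_\theta-S)$$
is therefore a barrier.

Put $Z=Z'\cup\{\rho<1-S\}$. Outside $Z$ we have $\rho+u'\ge-S\ge V_\theta-S$. There, (T1a) and (T1b) give
$$\theta_u^n\ge S^{-n}(\varepsilon_0\omega+dd^cu')^n\ge\delta\,T^{-2n}g\,dV$$
for a uniform $\delta>0$. By (1), $|Z|\le2e^{-T}$. Running the construction with $2T$ in place of $T$ finishes the proof. ∎

We now remove the exceptional set by summing over scales.

**Proposition 5.** *For each gauge $m$ there are positive numbers $M_0,M_1,\dots$, tending to $\infty$, with the following property. If $f\prec m$ and $E$ is a Borel set with $|E|\le e^{1-2^j}$, then some barrier $u$ satisfies*
$$\theta_u^n\ge M_j\mathbf 1_Ef\,dV.$$

*Proof.* Put
$$m_k=m(2^k-1),\qquad a_k=2^{\kappa (k+1)}m_k^{1/n},\qquad\sigma_j=\sum_{k\ge j}a_k .$$
The series converges by comparison with the integral in the definition of a gauge. Hence $M_j:=\delta\sigma_j^{-n}$ tends to $\infty$.

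Start with $E_j=E$. Suppose $k\ge j$ and we have a set $E_k$ with $|E_k|\le e^{1-2^k}$. Then $g=\mathbf 1_{E_k}f/m_k$ has integral at most $1$. Lemma 4 with $T=2^{k+1}$ gives a barrier $u_k$ and a set $E_{k+1}$ such that
$$|E_{k+1}|\le e^{-2^{k+1}},\qquad\theta_{u_k}^n\ge\delta a_k^{-n}f\,dV\quad\text{on }E_k\setminus E_{k+1}.$$

The convex combination
$$u=\sum_{k\ge j}\frac{a_k}{\sigma_j}\,u_k$$
is a barrier. Indeed, it is the decreasing limit of the barriers obtained by replacing $u_k$ by $V_\theta$ for all $k>\ell$. By (T1a),
$$\theta_u^n\ge(a_k/\sigma_j)^n\,\theta_{u_k}^n\ge M_jf\,dV\quad\text{on }E_k\setminus E_{k+1}.$$
These sets cover $E$ except for $\bigcap_kE_k$, which has volume zero. ∎

## 6. Proof of the Theorem

**Proposition 6.** *Let $m$ be a gauge, let $f\prec m$, and let $\varphi\in\mathcal P$ with $\sup\varphi=0$.*

(i) *If $\theta_\varphi^n\le f\,dV$ on $\{\varphi<-L\}$, then $\varphi\ge V_\theta-C$, where $C=C(m,L)$.*

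(ii) *Suppose $\theta_\varphi^n\le f\,dV$ on $\Omega$. For each $\varepsilon\in(0,1)$ there is $\eta=\eta(m,\varepsilon)>0$ such that every $\theta$-psh function $\psi\le0$ with $\|\psi-\varphi\|_{L^1}\le\eta$ satisfies $\psi\le\varphi+\varepsilon$.*

*Proof.* (i) Fix $j$ with $M_j\ge2$, and put $t=\max(L,2^jR)$. By (1), Proposition 5 applies to $E=\{\varphi<-t\}$ and gives a barrier $u$. On the set $\{\varphi<u-t\}\subset E$ we have $2\theta_\varphi^n\le\theta_u^n$. By (T3),
$$\varphi\ge u-t\ge V_\theta-1-t.$$

(ii) Replacing $\psi$ by $\max(\psi,\varphi)$, we may assume $V_\theta-C\le\psi\le V_\theta$, with $C=C(m,0)$ from (i). Put $s=\varepsilon/(C+2)$ and fix $j$ with $s^nM_j\ge2$.

If $\eta$ is small enough, then $E=\{\varphi<\psi-s\}$ has $|E|\le e^{1-2^j}$ by Chebyshev's inequality. Let $u$ be the barrier from Proposition 5, and put
$$v=(1-s)\psi+su-s(C+1).$$
Since $\psi-1\le u\le\psi+C$, we have $\psi-\varepsilon\le v\le\psi-s$. Thus $\{\varphi<v\}\subset E$, and on this set $\theta_v^n\ge s^n\theta_u^n\ge2\theta_\varphi^n$. By (T3), $\varphi\ge v\ge\psi-\varepsilon$. ∎

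Now let $f$ be as in the Theorem, and let $m$ be the gauge from Lemma 1.

**The estimate (part 2).** Let $(c,\varphi)$ solve (MA). Lemma 2 gives $c\le Le^{\lambda L}$, so
$$\theta_\varphi^n\le Lf\,dV\quad\text{on }\{\varphi<-L\}.$$
Proposition 6(i), with the gauge $Lm$, gives $\varphi\ge V_\theta-C$. Neither $L$ nor $m$ depends on $\lambda$. The bound $\varphi\le V_\theta$ holds by definition of $V_\theta$.

**Existence (part 1).** Proposition 5, with $j=0$, $E=X$ and density $1$, supplies the function $u_0$ needed in Lemma 3.

Choose smooth positive functions $f_j$ with $\|f_j-\min(f,j)\|_{L^2}\le1/j$. Then $f_j\to f$ in $L^1$. By Cauchy–Schwarz, $f_j\prec m+Ce^{-t/2}$ with $C$ independent of $j$. Lemma 3 gives $c_j>0$ and $\varphi_j\in\mathcal P$ with
$$\theta_{\varphi_j}^n=c_je^{(\lambda+1/j)\varphi_j}f_j\,dV\le c_jf_j\,dV,\qquad\sup\varphi_j=0 .$$
By Lemma 2 the $c_j$ are bounded, so the densities $c_jf_j$ have a common gauge.

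By (T2), we may pass to a subsequence along which $c_j\to c\ge0$ and $\varphi_j\to\varphi$ in $L^1$, with $\sup\varphi=0$. Proposition 6(ii), applied to the pairs $(\varphi_j,\varphi_k)$ and $(\varphi_k,\varphi_j)$, shows that $\sup_\Omega|\varphi_j-\varphi_k|\to0$. Hence the convergence is uniform and $\varphi\in\mathcal P$. By (T1c), $\theta_\varphi^n=ce^{\lambda\varphi}f\,dV$.

Finally $c>0$, since otherwise (T3) would give $\varphi\ge\varphi+1$.

**Continuity (part 3).** In case (A) put $\rho=0$. Let $(c,\varphi)$ solve (MA). The functions $u_j=(1-1/j)\varphi+\rho/j$ are nonpositive, and each $\theta_{u_j}$ dominates a Hermitian form. By (T5) and Dini's lemma there are $\theta$-psh functions $\psi_j$, continuous on $\Omega$, with
$$u_j\le\psi_j\le1/j,\qquad\|\psi_j-u_j\|_{L^1}\le1/j.$$
Then $\psi_j-1/j\to\varphi$ in $L^1$. Since $\theta_\varphi^n\le cf\,dV$, Proposition 6(ii) gives numbers $\varepsilon_j\to0$ such that
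$$\varphi+\rho/j\le u_j\le\psi_j\le\varphi+\varepsilon_j .$$
So $\psi_j\to\varphi$ locally uniformly on $\Omega$, and $\varphi$ is continuous there. This completes the proof of the Theorem. ∎

## 7. Comparison of hypotheses

**Conditions (K) and (I) of [DZZ] imply (K$_2$).** Those conditions provide positive increasing functions $\tilde h$ and $k$ such that $\tilde h^{-1/n}$ and $k^{-1/n}$ are integrable at infinity. They also provide a weight $\tilde w(s)\asymp s\,\tilde h(\log(e+s))$ and constants $a,C>0$ with
$$\tilde w(s\,k(r))\le C\,(1+w(s)+e^{ar})\qquad(s\ge0,\ r\ge2).$$
Since $k^{-1/n}$ is nonincreasing and integrable, $k(r)\ge r^n$ for large $r$. Taking $s=e^t-e$ and $r=t/a$ with $t$ large gives
$$k(t/a)\,\tilde h(t)\le C'h(t). \tag{3}$$
Hence $t\,h(t)^{-1/n}\le C''\tilde h(t)^{-1/n}$, which proves (K$_2$).

The converse fails. By Cauchy–Schwarz, (3) forces $\int^\infty h^{-1/(2n)}dt<\infty$. For $n<p\le2n$, the function $h(t)=t^{2n}(\log t)^p$ violates this but satisfies (K$_2$).

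**If $v_-(\omega)>0$, then (K$_1$) suffices in case (C).** This applies, for instance, when $\omega$ is Kähler and $\theta$ is any big form, closed or not. It is enough to prove Lemma 4 with $\kappa=1$, since the rest of the proof is unchanged.

Apply (2) to the form $\varepsilon_0\omega$. This gives an $\varepsilon_0\omega$-psh function $u'$ with $-R'T\le u'\le0$ such that $(\varepsilon_0\omega+dd^cu')^n\ge\delta'g\,dV$ outside a set $Z'$ with $|Z'|\le e^{-T}$. The constants $R'$ and $\delta'$ are uniform. Use this $u'$ in case (C) of Lemma 4, with $S=(R+R')T$ and $Z=Z'\cup\{\rho<-RT\}$. The same computation gives $\theta_u^n\ge\delta'S^{-n}g\,dV$ outside $Z$, as required.

**Uniformity in case (B).** If $\theta\le A\omega$, then $R$ and $L$ can be chosen to depend on $\theta$ only through $A$. Also $\delta=v_-(\theta)/(eR^n)$. So the constant in the Theorem depends on $\theta$ only through $A$ and a positive lower bound for $v_-(\theta)$.
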